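\documentclass{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}

\title[Wandering domains of attracting skew products]{Wandering domains of attracting skew products in higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Work of Lilov, Peters--Smit, Ji and Ji--Shen on skew products with one-dimensional fibers supports a reduction principle: near an attracting invariant fiber, every Fatou component comes from a Fatou component in that fiber. We show that the principle is false for two-dimensional fibers. An explicit quadratic skew product of $\C^3$, with base multiplier $1/2$, has infinitely many orbits of wandering Fatou components that converge to the invariant fiber and never meet it. In $\C^5$ this happens even though the invariant fiber has no Fatou component with bounded orbit. The construction uses a cycle of three saddles, and no neutral periodic point or parameter selection. In contrast, we prove the principle in every dimension near a superattracting hyperplane, under a bound on multiplicities that holds at infinity for generic polynomial endomorphisms.
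\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Rational maps of the Riemann sphere have no wandering Fatou components \cite{Sullivan}, but polynomial maps of $\C^2$ can have them. The first examples, due to Astorg, Buff, Dujardin, Peters and Raissy \cite{ABDPR}, are skew products
$$
F(z,w)=\bigl(f(z,w),g(w)\bigr),
$$
and the wandering components lie over a parabolic basin of $g$. Over a Siegel disk there are none, by recent work of Ye \cite{Ye}.

Suppose instead that $0$ is an attracting fixed point of $g$, and let $p=f(\cdot,0)$. Orbits then approach the invariant fiber $\{w=0\}$ exponentially fast, and one expects $p$ to account for the whole Fatou set nearby. Call a Fatou component of $F$ \emph{bulging} if it meets the invariant fiber. We say that the \emph{reduction principle} holds if every Fatou component over the basin of $0$ is eventually mapped to a bulging one.

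For $z\in\C$ and $f$ monic in $z$, the principle was proved by Lilov \cite{Lilov} when $g'(0)=0$, and by Peters and Smit \cite{PS} when $p$ is subhyperbolic. Ji treated small multipliers \cite{Ji20} and non-uniformly hyperbolic $p$ \cite{Ji23}, and Ji and Shen \cite{JS} treated all unicritical maps. In each case Sullivan's theorem then rules out wandering components. In the other direction, Peters and Vivas \cite{PV} found disks in single fibers that avoid the bulging components forever, but these disks do not fill an open set.

\medskip

When $z$ has several coordinates, $p$ can have wandering components of its own. The real question is then whether the reduction principle holds, that is, whether an exponentially decaying holomorphic perturbation can create Fatou components. We show that it can.

\begin{thm}\label{thm:main}
Identify $\C^2$ with the plane $\{x+y+z=1\}$, and let $F$ be the skew product of $\C^2\times\C$ given by
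\begin{equation}\label{eq:F}
\begin{aligned}
x&\mapsto x^2+2xy+w(1-3x),\\
y&\mapsto y^2+2yz+w(1-3y),\qquad\qquad w\mapsto g(w)=\tfrac12 w+w^2.\\
z&\mapsto z^2+2zx+w(1-3z),
\end{aligned}
\end{equation}
Then $F$ extends holomorphically to $\PP^3$, and it has infinitely many grand orbits of wandering Fatou components over the basin of the attracting fixed point $w=0$. None of the components in these grand orbits meets $\{w=0\}$.
\end{thm}

After adding two variables, we can arrange that the invariant fiber has no bounded Fatou behavior at all.

\begin{thm}\label{thm:empty}
Let $\widetilde F$ be the quadratic skew product of $\C^4\times\C$ obtained by adding to \eqref{eq:F} the coordinates
$$
s_1\mapsto 2(z+2x)s_1,\qquad s_2\mapsto 2(y+2z)s_2 .
$$
In the invariant fiber $\{w=0\}$, the points with bounded orbit lie in a countable union of algebraic hypersurfaces. Nevertheless, $\widetilde F$ has wandering Fatou components with bounded orbits that converge to this fiber.
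\end{thm}

It matters that the contraction in the base is only geometric. Consider a map $F$ with an invariant hypersurface $\Pi\simeq\PP^k$, and an integer $m\ge2$, in one of two settings.
\begin{enumerate}
\item[(S)] $F(z,w)=(f_w(z),g(w))$ is a holomorphic self-map of $\PP^k\times\mathbb D$, the $f_w$ have degree at least two, $g$ vanishes to order $m$ at $0$, and $\Pi=\{w=0\}$.
\item[(R)] $F$ is a polynomial endomorphism of $\C^{k+1}$ of degree $m$ that extends holomorphically to $\PP^{k+1}$, and $\Pi$ is the hyperplane at infinity.
\end{enumerate}
We write $\cF$ for Fatou sets.

\begin{thm}\label{thm:super}
In either setting let $p=F|_\Pi$, and assume that for some $N$ the local multiplicity of $p^N$ is less than $m^N$ at every point. Then $\cF(F)\cap\Pi=\cF(p)$, and every Fatou component in the basin of $\Pi$ is eventually mapped to one that meets $\Pi$. Moreover, $F$ has a wandering component in this basin if and only if $p$ has one.
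\end{thm}

In setting (S) the hypothesis is automatic when $m>(\deg p)^k$. For example, the reduction principle holds for \eqref{eq:F} once $g$ is replaced by $w^5$. In setting (R) the hypothesis holds on a dense Zariski open set of maps \cite[\S5.4]{DS}. This setting contains the case of a superattracting line proposed in \cite{Dujardin}. Stable disks for it were constructed by Bedford and Jonsson \cite{BJ} over typical points of the equilibrium measure of $p$.

\medskip

Let us describe the mechanism behind Theorem \ref{thm:main}. For $w=0$, the map \eqref{eq:F} is the spiral map of Stein and Ulam \cite{SU}, whose time averages were shown to diverge by Zakharevich \cite{Zak}. The three coordinate lines are invariant and form a heteroclinic cycle, as in Bowen's example \cite{Takens}. An orbit that arrives near a vertex at time $n$ is pushed off the cycle by the perturbation, by about $2^{-n}$. The unstable eigenvalue is $2$, so the orbit leaves at time $2n$, at a position that depends non-trivially on $w$. If the fiber were one-dimensional, such an orbit would have to hit a critical point in order to come back. Here it only has to fall into the basin of the next vertex, which is an open condition. Successive positions are related by a transit map, and an attracting fixed point of that map produces the wandering domain.

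Several ingredients come from earlier work. The resonance between the base multiplier and a repelling eigenvalue is that of \cite{PV}. The use of attracting fixed points of a transit map is the strategy of \cite{ABDPR}, and wandering domains with limit maps of rank one were obtained in this way by Astorg and Boc Thaler \cite{ABT}; both papers rely on parabolic implosion. Heteroclinic cycles timed by small noise are studied in \cite{SH}. The other published construction that we know for polynomial maps, by Berger and Biebler \cite{BB}, uses homoclinic tangencies and an infinite selection of parameters.

We do not know whether the Stein--Ulam map itself has wandering components in $\C^2$. The map in Theorem \ref{thm:empty} is not proper, and we do not know whether such an example can extend holomorphically to projective space.

\medskip

In Section \ref{section:outline} we deduce Theorem \ref{thm:main} from three propositions, which are proved in Sections \ref{section:transit} through \ref{section:limit}. Theorem \ref{thm:empty} is proved in Section \ref{section:empty}, and Theorem \ref{thm:super} in Section \ref{section:super}.

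\section{Outline and background}\label{section:outline}

Until the end of Section \ref{section:empty}, $F$ is the map \eqref{eq:F}. It preserves the plane $x+y+z=1$, since the first three components add up to $(x+y+z)^2+3w(1-x-y-z)$.

If the quadratic part of $F$ vanishes, then $w=0$ and
$$
x(x+2y)=y(y+2z)=z(z+2x)=0 .
$$
If one of $x,y,z$ is zero then all are, and otherwise $x=-2y=4z=-8x$, which is impossible. Hence $F$ extends to $\PP^3$. In particular $F$ is open, the set $K$ of points with bounded orbit is compact, and a Fatou component that meets $K$ is contained in $K$.

The map $F$ commutes with $\sigma(x,y,z,w)=(z,x,y,w)$. In the coordinates $(y,z)$ it reads
\begin{equation}\label{eq:yz}
y\mapsto y^2+2yz+w(1-3y),\qquad z\mapsto z(2-2y-z)+w(1-3z).
\end{equation}
On the line $\{z=w=0\}$ this is $y\mapsto y^2$. Let $\phi$ be the Koenigs function on the basin of $0$, with $\phi\circ g=\phi/2$ and $\phi'(0)=1$, and let $\psi$ be its local inverse at $0$. We describe points near the line at time $n$ by
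$$
\iota_n(t,\zeta,v)=\bigl(1-e^{-t}-2^{-n}\zeta,\ e^{-t},\ 2^{-n}\zeta,\ \psi(2^{-n}v)\bigr).
$$

On the half-plane $\HH=\{\operatorname{Re}t>0\}$ define the Thue--Morse product and two series,
$$
T(t)=\prod_{j\ge0}\bigl(1-e^{-2^jt}\bigr),\qquad
P(t)=2\sum_{j\ge1}4^{-j}T(2^jt),\qquad
S(t)=2\sum_{j\in\mathbb Z}4^{-j}T(2^jt).
$$
We also need the entire function
$$
Z(t)=2\sum_{l\ge0}\ \prod_{j=1}^{l}4\bigl(1-e^{-2^{-j}t}\bigr).
$$
The products in this series tend to $0$ faster than geometrically, uniformly on bounded sets. The functions $T$ and $P$ have period $2\pi i$, and the definitions give
\begin{equation}\label{eq:identities}
S=ZT+P,\qquad S(2t)=4S(t),\qquad Z(2t)=4(1-e^{-t})Z(t)+2 .
\end{equation}
The \emph{transit map} is defined on $\HH\times\C^2$ by
$$
\cH(t,\zeta,v)=\bigl(t',\,vZ(t'),\,v\bigr),\qquad\text{where } t'=\zeta T(t)+vP(t).
$$

\begin{prop}\label{prop:transit}
Let $Q\Subset\HH\times\C^2$ be open. For large $n$ there are holomorphic maps $\cH_n$ on $Q$, preserving $v$ and converging uniformly to $\cH$, such that
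$$
\sigma\circ F^n\circ\iota_n=\iota_{2n}\circ\cH_n .
$$
Moreover, there is $C=C(Q)$ such that the coordinates of $F^j\circ\iota_n$ satisfy
\begin{equation}\label{eq:vertex}
|y_j|\le C2^{-j},\qquad |z_j|\le C2^{j-n}\qquad(0\le j\le n).
\end{equation}
\end{prop}

For fixed $v$, the transit map is the composition of $(t,\zeta)\mapsto t'$ and $t\mapsto(t,vZ(t))$. By \eqref{eq:identities}, the composition in the other order is $t\mapsto vS(t)$. So whenever $t\in\HH$ and $t=vS(t)$, the point $(t,vZ(t))$ is fixed, with eigenvalues
\begin{equation}\label{eq:eigen}
0\qquad\text{and}\qquad vS'(t)=tS'(t)/S(t).
\end{equation}
We need an attracting fixed point, and we need it to be enclosed by repelling ones.

\begin{prop}\label{prop:fixed}
There are a bounded domain $G\subset\HH$ and a point $t_*\in G$ such that
$$
|t_*S'(t_*)|<|S(t_*)|,\qquad\text{and}\qquad |tS'(t)|>|S(t)|\quad\text{for all }t\in\partial G\cap\HH .
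$$
\end{prop}

Put $v_*=t_*/S(t_*)$. By \eqref{eq:eigen} there are a closed ball $\mathcal N$ around $(t_*,v_*Z(t_*))$, for a suitable norm, and a disk $\mathcal V$ around $v_*$, such that for $v\in\overline{\mathcal V}$ the transit map is a uniform contraction of $\mathcal N$ into its interior. We may assume that $t\in G$ on $\mathcal N$. Write $(t(v),vZ(t(v)))$ for the fixed point. The function $t(v)$ is not constant, since $t(v)=vS(t(v))$.

For all large $n$, the map $\cH_n$ sends $\mathcal N\times\mathcal V$ into itself. Fix such a large integer $n_0$, and set
$$
n_k=2^kn_0,\qquad U=\iota_{n_0}(\operatorname{int}\mathcal N\times\mathcal V),\qquad U_m=F^{m-n_0}(U)\quad(m\ge n_0).
$$
These sets are open and connected. By Proposition \ref{prop:transit},
$$
\sigma^k\circ F^{n_k-n_0}\circ\iota_{n_0}=\iota_{n_k}\circ\cH_{n_{k-1}}\circ\dots\circ\cH_{n_0}.
$$
The compositions of the $\cH_{n_j}$ converge uniformly to $(t(v),vZ(t(v)),v)$, because $\cH$ is a contraction for each $v$ and the errors tend to $0$. By \eqref{eq:vertex}, the iterates of $F$ are uniformly bounded on $U$. Hence $U_m$ lies in a Fatou component $\Omega_m\subset K$. On $\Omega_m$ consider the maps
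$$
\Phi_k=\sigma^k\circ F^{n_k-m}.
$$
They converge on $U_m$. By Vitali's theorem they converge locally uniformly on $\Omega_m$, to a map of the form $(1-Y,Y,0,0)$, where $Y$ is holomorphic and not constant. The limit takes values in $K$, so $|Y|\le1$, and hence $|Y|<1$.

\begin{prop}\label{prop:limit}
The function $|Y|$ is bounded away from $0$ on $\Omega_m$, and $\Omega_m$ does not meet $\{w=0\}$.
\end{prop}

\noindent{\bf Proof of Theorem \ref{thm:main}.}
Suppose that $F^q(\Omega_m)\subset\Omega_m$ for some $m\ge n_0$ and $q\ge1$. Since $\Phi_k\circ F^q=F^q\circ\Phi_k$, and $F$ acts on the line $\{z=w=0\}$ by squaring $y$, we get $Y\circ F^q=Y^{2^q}$. Then $Y\circ F^{lq}\to0$ as $l\to\infty$, which contradicts Proposition \ref{prop:limit}. So no $\Omega_m$ is periodic, and $\Omega_{n_0}$ is wandering. No $\Omega_m$ meets the invariant plane, and therefore no component in their grand orbit does.

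Now take two different large odd integers $n_0$ and $n_0'$, and suppose that $\Omega_m=\Omega'_{m'}$ for the corresponding components. The sequence $F^{2^kn_0'-m'}$ has only non-constant limits on $U'_{m'}$. On the other hand, the distance from $2^kn_0'-m'+m$ to the set $\{2^ln_0:l\ge0\}$ tends to infinity with $k$. So by \eqref{eq:vertex} the same sequence has only constant limits on $U_m$. This contradicts the identity theorem. Hence different odd $n_0$ give different grand orbits. \hfill$\square$

\section{The transit map}\label{section:transit}

We prove Proposition \ref{prop:transit}. All estimates are uniform on $Q$, and constants $C$ depend only on $Q$. Write $(x_j,y_j,z_j,w_j)=F^j(\iota_n(t,\zeta,v))$, so that $w_j=\psi(2^{-n-j}v)$ and $|w_j|\le C2^{-n-j}$. We fix a large integer $J$ and treat separately the first $J$ steps, the passage near the vertex $(1,0,0)$, and the last $J$ steps. We first let $n\to\infty$, and then $J\to\infty$.

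The first and last parts rest on the same observation. When the base point is $\psi(2^{-N}v)$, write $z=2^{-N}\zeta$. By \eqref{eq:yz}, one step of $F$ in the coordinates $(y,\zeta)$ converges, as $N\to\infty$ and uniformly on bounded sets, to
$$
L_v(y,\zeta)=\bigl(y^2,\ 4(1-y)\zeta+2v\bigr).
$$

\subsection{Arriving at the vertex}
Put $\eta_j=2^{n-j}z_j$. As $n\to\infty$, the pair $(y_J,4^J\eta_J)$ converges to $L_v^J(e^{-t},\zeta)$. That is, $y_J\to e^{-2^Jt}$ and
$$
\eta_J\longrightarrow \zeta\prod_{l=0}^{J-1}\bigl(1-e^{-2^lt}\bigr)+2v\sum_{j=1}^{J}4^{-j}\prod_{l=j}^{J-1}\bigl(1-e^{-2^lt}\bigr).
$$
As $J\to\infty$, the right-hand side tends to $\zeta T(t)+vP(t)=t'$. So for $J$ large, and then $n$ large, we have $|y_J|\le2^{-J}$, and $\eta_J$ is as close to $t'$ as we like.

\subsection{Passing the vertex}
If $|y_j|,|z_j|\le1/100$, then \eqref{eq:yz} gives $|y_{j+1}|\le|y_j|/30+2|w_j|$. If this holds for $J\le j<l$, it follows that
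\begin{equation}\label{eq:contract}
|y_l|\le30^{J-l}|y_J|+C2^{-n-l}.
\end{equation}
The second equation in \eqref{eq:yz} becomes
$$
\eta_{j+1}=\eta_j\bigl(1-y_j-\tfrac12z_j\bigr)+2^{n-j-1}w_j(1-3z_j).
$$
We claim that $|\eta_j-\eta_J|\le1$ for $J\le j\le n-J$. As long as this holds, we have $|z_j|\le C2^{j-n}\le C2^{-J}$. For large $J$ and $n$, the estimate \eqref{eq:contract} then applies inductively and gives $|y_j|\le C2^{-j}$. Therefore
$$
|\eta_{j+1}-\eta_j|\le C\bigl(2^{-j}+2^{j-n}\bigr).
$$
The sum of these bounds over $J\le j<n-J$ is at most $C2^{-J}$, which proves the claim by induction. It also shows that $|\eta_{n-J}-\eta_J|\le C2^{-J}$.

Finally, $30^{-n}=o(4^{-n})$. So for large $n$, \eqref{eq:contract} gives
$$
\bigl|2^{2n-J}y_{n-J}\bigr|\le C,
$$
with $C$ independent of $J$.

\subsection{Leaving the vertex}
Apply $\sigma$ to the point with index $n-J$, whose base point is $\psi(2^{J-2n}v)$. The new coordinates $(y,\zeta)$ are
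$$
x_{n-J}=1-2^{-J}\eta_{n-J}-y_{n-J}\qquad\text{and}\qquad \hat\zeta=2^{2n-J}y_{n-J}.
$$
Write $x_{n-J}=\exp(-2^{-J}u)$, where $u=\eta_{n-J}+O(2^{-J})$ for large $n$. By the previous two subsections, $\hat\zeta$ is bounded and $u$ is as close to $t'$ as we like.

As $n\to\infty$, the last $J$ steps converge to $L_v^J$. By the last identity in \eqref{eq:identities},
$$
L_v^J\bigl(e^{-2^{-J}u},\hat\zeta\bigr)=\Bigl(e^{-u},\ vZ(u)+\bigl(\hat\zeta-vZ(2^{-J}u)\bigr)\prod_{j=1}^{J}4\bigl(1-e^{-2^{-j}u}\bigr)\Bigr).
$$
The product tends to $0$ as $J\to\infty$. We conclude that
$$
x_n\to e^{-t'}\qquad\text{and}\qquad4^ny_n\to vZ(t')
$$
uniformly on $Q$. Define $\cH_n=(-\log x_n,\,4^ny_n,\,v)$, using the branch of the logarithm for which $-\log x_n$ is close to $t'$. This proves the first assertion.

For \eqref{eq:vertex}, fix one admissible $J$. The bounds were obtained above for $J\le j\le n-J$. In the first $J$ steps $y_j$ is bounded and $z_j=O(2^{-n})$. In the last $J$ steps $z_j$ is bounded and $y_j=O(4^{-n})$. \hfill$\square$

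\section{An enclosed attracting fixed point}\label{section:fixed}

We prove Proposition \ref{prop:fixed}. The idea is that $|tS'/S|$ cannot be large everywhere near the imaginary axis, because the boundary behavior of $T$ would then be too regular.

We use two classical theorems \cite{Pommerenke}. By Fatou's theorem, a bounded holomorphic function on a half-disk has non-tangential limits almost everywhere on the diameter. By Privalov's theorem, a holomorphic function with non-tangential limit $0$ on a set of positive length vanishes identically.

\begin{lemma}\label{lemma:TM}
Let $E=T'/T$. It is not true that $sE(s+i\tau)\to0$ as $s\downarrow0$ for almost every $\tau\in(0,2\pi)$.
\end{lemma}

\begin{proof}
We have
$$
E(t)=\sum_{j\ge0}\frac{2^j}{e^{2^jt}-1}=\sum_{n\ge1}c_ne^{-nt},
$$
where $c_n=2^{j+1}-1$ if $2^j$ is the largest power of $2$ dividing $n$. Hence
$$
\sum_n c_n^2e^{-2ns}\le\sum_{j\ge0}\frac{4^{j+1}}{e^{2^{j+1}s}-1}\le\frac{C}{s^2}.
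$$
So the functions $\tau\mapsto sE(s+i\tau)$ are bounded in $L^2(0,2\pi)$. If they tended to $0$ almost everywhere, they would tend to $0$ in $L^1$. But for $s=2^{-j}$, the coefficient of $e^{-2^ji\tau}$ is $2^{-j}(2^{j+1}-1)e^{-1}\ge e^{-1}$.
\end{proof}

For $l\ge0$, put
$$
S_l(t)=S(t+2^{l+1}\pi i),\qquad \epsilon_l(t)=Z(t+2^{l+1}\pi i)-Z(t).
$$
By \eqref{eq:identities} and the periodicity of $T$ and $P$,
\begin{equation}\label{eq:translate}
S_l=S+T\epsilon_l,\qquad \epsilon_l(t)=\epsilon_0(2^{-l}t)\prod_{j=1}^{l}4\bigl(1-e^{-2^{-j}t}\bigr).
\end{equation}
So the entire functions $\epsilon_l$ tend to $0$ locally uniformly on $\C$.

On the positive real axis $T$ and $T'$ are positive, and hence so are $S$ and $S'$. Since $S(2t)=4S(t)$, it follows that
$$
S(s)\asymp s^2,\qquad S'(s)\asymp s\qquad(s>0).
$$
If $\epsilon_0$ vanished identically, then $S$ would have period $2\pi i$. By scaling it would have arbitrarily small periods, and so be constant, which it is not. Thus no $\epsilon_l$ vanishes identically. Since $\epsilon_l\to0$, we have $\epsilon_{l+1}\not\equiv\epsilon_l$ for infinitely many $l$.

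\subsection{A repelling barrier}
For real $s\downarrow0$ we have $T(s)=O(s^N)$ for every $N$, and $E(s)=O(s^{-2})$. So $T'(s)=O(s^N)$ as well. By \eqref{eq:translate} with $l=0$, we also get $|S(2\pi i+s)|\asymp s^2$ and $|S'(2\pi i+s)|\asymp s$ for small $s>0$.

Choose a simple arc $\Gamma$ from $0$ to $2\pi i$, lying in $\HH$ except for its endpoints, that begins and ends with short horizontal segments and avoids the zeros of $S'$. By the estimates just made,
$$
|S|+|T|+|T'|\le C|S'|\qquad\text{on }\Gamma\cap\HH .
$$
For large $l$, \eqref{eq:translate} then gives $|S_l'|\ge|S'|/2>0$ and $|S_l|\le C|S_l'|$ on $\Gamma\cap\HH$, with $C$ independent of $l$.

Let $G_*$ be the domain bounded by $\Gamma$ and the segment $[0,2\pi i]$, and let $G_l=G_*+2^{l+1}\pi i$. Since $|t|\to\infty$ uniformly on $\partial G_l$, for all large $l$ we have
$$
|tS'(t)|>|S(t)|\qquad\text{on }\partial G_l\cap\HH .
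$$

\subsection{An attracting point inside}
Fix a large $l$ with $\epsilon_{l+1}\not\equiv\epsilon_l$. It suffices to find $t_*$ in $G_l$ or in $G_{l+1}$. Suppose instead that $|tS'|\ge|S|$ on both domains.

Then for $j=l,l+1$, the quotient $S_j/S_j'$ is a bounded holomorphic function on $G_*$ that does not vanish identically. So it has a non-zero non-tangential limit at almost every point of $[0,2\pi i]$. Near such a point, $S_j'/S_j$ is bounded in every Stolz angle. Integrating, we find that $S_j$ has a finite non-tangential limit there, and that $S_j'$ is bounded in Stolz angles.

By \eqref{eq:translate},
$$
T=\frac{S_{l+1}-S_l}{\epsilon_{l+1}-\epsilon_l},
$$
and the denominator is a non-zero entire function. So at almost every point of $[0,2\pi i]$, the function $T$ has a finite non-tangential limit and $T'$ is bounded in Stolz angles. By Privalov's theorem the limit of $T$ is non-zero almost everywhere. Thus $E(s+i\tau)$ stays bounded as $s\downarrow0$, for almost every $\tau\in(0,2\pi)$. This contradicts Lemma \ref{lemma:TM}. \hfill$\square$

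\section{The limit function on the whole component}\label{section:limit}

We prove Proposition \ref{prop:limit}. Write $\Omega=\Omega_m$. The base coordinate of $F^n$ tends to $0$ on $U_m$, and hence on $\Omega$. So $v=2^m\phi(w)$ is defined on $\Omega$. On any compact subset and for large $k$, the base coordinate of $\Phi_k$ is $\psi(2^{-n_k}v)$.

Let $\zeta_k$ be $2^{n_k}$ times the $z$-coordinate of $\Phi_k$. On $U_m$ we know that $Y=e^{-t(v)}$ and $\zeta_k\to vZ(t(v))$.

\begin{lemma}\label{lemma:zeta}
The functions $\zeta_k$ converge locally uniformly on $\Omega$.
\end{lemma}

\begin{proof}
By Vitali's theorem it suffices to bound them on a compact set $B\subset\Omega$. By \eqref{eq:vertex}, the maps $F^j\circ\Phi_k$ converge on $U_m$ to the point $(1,0,0,0)$ as $\min(j,n_k-j)\to\infty$. They are uniformly bounded on $\Omega$, so they also converge uniformly on $B$.

Hence there is $J$ such that, for large $k$ and $J\le j\le n_k-J$, the coordinates of $F^j\circ\Phi_k$ on $B$ satisfy $|y_j|,|z_j|\le1/100$. The derivation of \eqref{eq:contract} used only this and the bound on $w_j$. It gives $y_{n_k-J}=O(4^{-n_k})$.

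In each of the remaining $J$ steps we have $|y_{j+1}|\le C(|y_j|+|w_j|)$, because the orbit stays in $K$. So $\zeta_{k+1}=4^{n_k}y_{n_k}$ is bounded on $B$.
\end{proof}

The set $\Omega^*=\Omega\setminus\{Y=0\}$ is connected. Starting from $t=t(v)$ on $U_m$, we can continue $t=-\log Y$ along any path in $\Omega^*$. Since $|Y|<1$, the continuation takes values in $\HH$. By the identity theorem it satisfies
\begin{equation}\label{eq:persist}
t=vS(t),\qquad \lim_k\zeta_k=vZ(t).
\end{equation}

\begin{lemma}\label{lemma:nonrep}
Every such continuation satisfies $|tS'(t)|\le|S(t)|$.
\end{lemma}

\begin{proof}
Suppose that the inequality fails at a point of $\Omega^*$, and let $B$ be a small ball around this point in its own fiber. On $B$ the function $v$ is constant. So is $t$, because the solutions of $t=vS(t)$ are isolated.

For large $k$ we can write $\Phi_k=\iota_{n_k}(t_k,\zeta_k,v)$ on $B$, where $(t_k,\zeta_k)$ converges uniformly to the point $(t,vZ(t))$. This is a fixed point of the transit map. So Proposition \ref{prop:transit} gives
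$$
(t_{k+1},\zeta_{k+1},v)=\cH_{n_k}(t_k,\zeta_k,v)
$$
for large $k$. Indeed, the two sides have the same image under $\iota_{n_{k+1}}$ and the same limit.

The derivatives of these maps with respect to $(t,\zeta)$, taken along the orbits, converge uniformly on $B$ to one matrix. By \eqref{eq:eigen}, its eigenvalues are $0$ and a number of modulus greater than $1$. Hence there are an integer $k_0$ and an open cone that is preserved and uniformly expanded by all these derivatives for $k\ge k_0$.

The fiber maps of $F$ are finite, so the derivative of $(t_{k_0},\zeta_{k_0})$ is invertible at some point of $B$. At that point some tangent vector is mapped into the cone, and the derivative of $(t_k,\zeta_k)$ tends to infinity. This contradicts the uniform convergence on $B$.
\end{proof}

By Lemma \ref{lemma:nonrep} and Proposition \ref{prop:fixed}, the continuation of $t$ never reaches $\partial G\cap\HH$. It starts in $G$ and stays in $\HH$, so it stays in $G$. As $G$ is bounded, $|Y|=e^{-\operatorname{Re}t}$ is bounded away from $0$ on $\Omega^*$. It follows that $\Omega^*=\Omega$. Finally $t\ne0$, so \eqref{eq:persist} shows that $v\ne0$ on $\Omega$, and hence $w\neq0$. \hfill$\square$

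\section{A fiber without bounded Fatou components}\label{section:empty}

We prove Theorem \ref{thm:empty}. Since $\widetilde F$ is not proper, we define its Fatou set by normality in the one-point compactification of $\C^5$. On a Fatou component that contains a bounded orbit, the iterates are then locally uniformly bounded.

For $w=0$ we have $z\mapsto(z+2x)z$ and $y\mapsto(y+2z)y$. So along an orbit in the invariant fiber with $y_0z_0\neq0$,
$$
s_{1,n}=2^n\,\frac{z_n}{z_0}\,s_{1,0},\qquad s_{2,n}=2^n\,\frac{y_n}{y_0}\,s_{2,0}.
$$
Suppose that the orbit is bounded and that $s_{1,0}s_{2,0}\ne0$. Then $y_n\to0$ and $z_n\to0$. Thus $z_n+2x_n\to2$, which is compatible with $z_n\to0$ only if $z_n=0$ for some $n$. So every bounded orbit starts on $\{yzs_1s_2=0\}$ or on one of the hypersurfaces $\{z_n=0\}$. This proves the first assertion.

Now consider an $F$-orbit that starts in $U$, where we call the initial time $n_0$. The two multipliers $2(y+2z)$ and $2(z+2x)$ are bounded along it. Between the times $n_k$ and $n_{k+1}$ the orbit passes the vertex $\sigma^{-k}(1,0,0)$.

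Let $k\equiv0\pmod 3$. By \eqref{eq:vertex}, the product of the multipliers $2(y+2z)$ over this passage has modulus at most
$$
\prod_{j=0}^{n_k-1}C\,2^{-\min(j,\,n_k-j)}\le C^{n_k}2^{-n_k^2/5}.
$$
The next such passage ends at time $16n_k$. So at all times between $2n_k$ and $16n_k$, the product of these multipliers since any fixed earlier time is at most $C^{16n_k}2^{-n_k^2/5}$. This tends to $0$. By symmetry, the same holds for $2(z+2x)$, using the passages with $k\equiv2\pmod3$.

Hence $s_1$ and $s_2$ tend to $0$ locally uniformly on $U_m\times\C^2$, for every $m$. This set therefore lies in a Fatou component $\widetilde\Omega_m$ of $\widetilde F$ with bounded orbits. The projection of $\widetilde\Omega_m$ to $\C^3$ is a connected open subset of $K$, so it lies in $\Omega_m$. The $\Omega_m$ are pairwise distinct, and so the $\widetilde\Omega_m$ are too. \hfill$\square$

\section{The superattracting case}\label{section:super}

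We prove Theorem \ref{thm:super}. As in Lilov's argument \cite{Lilov}, the point is that orbits approach $\Pi$ faster than the critical set can shrink a ball. After replacing $F$ by $F^N$, we may fix a real number $\kappa\in(1,m)$ that bounds all local multiplicities of $p$. We use a standard estimate of {\L}ojasiewicz type; compare \cite{DS}.

\begin{lemma}\label{lemma:Loj}
Let $H_t$ be a holomorphic family of maps between manifolds of the same dimension. Suppose that $H_0$ has local multiplicity at most $\kappa$ on a compact set $Q$. Then there is $c>0$ such that
$$
H_t(B(y,r))\supset B(H_t(y),cr^\kappa)
$$
for all $y\in Q$ and all small $t$ and $r$.
\end{lemma}

\begin{proof}
Near a point of $Q\times\{0\}$, the map $(y,t)\mapsto(H_t(y),t)$ is a branched covering of degree at most $\kappa$. Work in local coordinates, and let $\ell$ be a linear form of norm one. The values of $\ell$ on the fiber over $(b,t)$ are the roots of a monic polynomial whose coefficients are uniformly Lipschitz in $b$. For $b=H_t(y)$, one root is $\ell(y)$. Hence
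$$
\prod|\ell(y'-y)|\le C|b-H_t(y)|,
$$
where $y'$ runs over the fiber over $(b,t)$. We can choose $\ell$ so that $|\ell(y'-y)|\ge c|y'-y|$ for all of these at most $\kappa$ points. Then one of them satisfies $|y'-y|^\kappa\le C|b-H_t(y)|$.
\end{proof}

Let $\pi$ be the natural projection onto $\Pi$. We define a model map $F_0$, a size $|x|$ and a distance $\delta$ as follows.
\begin{itemize}
\item In setting (S), $F_0=p\times g$ and $|x|=|w|$. The distance $\delta$ is the distance within a fiber, and is infinite between different fibers.
\item In setting (R), $F_0$ is the homogeneous part of $F$ of degree $m$, and $|x|=1/\|x\|$. The distance $\delta$ is that of the metric $\|dx\|/\|x\|$.
\end{itemize}
In both settings $\pi\circ F_0=p\circ\pi$, and $\pi$ is Lipschitz and open on $\delta$-balls. For $x\notin\Pi$ close to $\Pi$, for $H\in\{F,F_0\}$ and for small $r$,
\begin{equation}\label{eq:open}
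|Hx|\asymp|x|^m,\qquad\delta(Fx,F_0x)\le C|x|,\qquad H(B_\delta(x,r))\supset B_\delta(Hx,cr^\kappa).
\end{equation}
The inclusion is Lemma \ref{lemma:Loj}. In setting (R) it is applied on the unit sphere to the family $t^mF(\cdot/t)$, with $t=|x|$. The corresponding inclusion holds for $p$ on $\Pi$.

\begin{lemma}\label{lemma:shadow}
Let $\{H,H'\}=\{F,F_0\}$ and $\theta=1/(2\kappa)$. Every $x\notin\Pi$ close enough to $\Pi$ has an \emph{$H'$-shadow} $x'$, meaning that
$$
\delta(H^jx,H'^jx')\le|H^jx|^\theta\qquad\text{for all }j\ge0.
$$
\end{lemma}

\begin{proof}
Put $x_j=H^jx$ and $r_j=|x_j|^\theta$. Since $m>\kappa$, we have $cr_j^\kappa>r_{j+1}+C|x_j|$ when $|x|$ is small. So by \eqref{eq:open}, $H'$ maps the closed ball of radius $r_j$ around $x_j$ over the closed ball of radius $r_{j+1}$ around $x_{j+1}$. The claim follows by compactness.
\end{proof}

Iterating \eqref{eq:open}, we see that the image of a ball of radius $r$ under $F^n$ or $p^n$ contains the ball of radius $\rho_n=e^{-A\kappa^n}$ around the image of its center, where $A=A(r)$. On the other hand, $|F^nx|^\theta\le e^{-bm^n}=o(\rho_n)$ near $\Pi$, for a uniform $b>0$. Fix a small $\epsilon>0$. By Montel's theorem, the iterates are normal on an open set if all its images have diameter at most $10\epsilon$.

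\subsection{From the hyperplane to its basin}
Let $a\in\cF(p)$, and choose $r$ so that all the sets $p^j(B(a,r))$ have diameter at most $\epsilon$. For a large constant $C$ and large $n$, consider the connected open set
$$
\mathcal B_n(a)=\bigl\{y:\ \pi y\in B(p^na,\rho_n/2),\ \ |y|^\theta<\rho_n/C\bigr\}.
$$
If $y\in\mathcal B_n(a)\setminus\Pi$ has $F_0$-shadow $y'$, then $\pi y'\in p^n(B(a,r))$. So $\pi F^jy$ stays within $2\epsilon$ of $p^{n+j}a$ for all $j$. The same is clear for $y\in\mathcal B_n(a)\cap\Pi$. Hence $\mathcal B_n(a)\subset\cF(F)$.

In particular $p^na\in\cF(F)$, and so $a\in\cF(F)$. The inclusion $\cF(F)\cap\Pi\subset\cF(p)$ is immediate, so the two sets are equal.

\subsection{From the basin to the hyperplane}
Let $x\in\cF(F)\setminus\Pi$ be close to $\Pi$, and choose $r$ so that all the sets $\pi F^j(B_\delta(x,r))$ have diameter at most $\epsilon$. For large $n$, every $y\in B_\delta(F^nx,\rho_n/2)$ has an $F$-shadow in
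$$
B_\delta(F^nx,\rho_n)\subset F^n(B_\delta(x,r)).
$$
So $p^j(\pi y)$ stays within $2\epsilon$ of $\pi F^{n+j}x$ for all $j$. Hence
\begin{equation}\label{eq:project}
\pi\bigl(B_\delta(F^nx,\rho_n/2)\bigr)\subset\cF(p).
\end{equation}
Let $x'$ be the $F_0$-shadow of $x$, and put $a=\pi x'$. For large $n$ the set in \eqref{eq:project} contains $p^na$, so $a\in\cF(p)$. Then $F^nx\in\mathcal B_n(a)$ for large $n$. Thus the component of $x$ is eventually mapped to one that meets $\Pi$.

It remains to compare wandering components. If a component of $\cF(p)$ is preperiodic, then so is the component of $\cF(F)$ that contains it. For the converse, note that $r$, and hence the threshold for $n$ in \eqref{eq:project}, can be chosen uniformly for $x$ in a compact subset of $\cF(F)$. Suppose that $a\in\cF(p)$, and that $p^ia$ and $p^ja$, with $i\neq j$, are joined by a path $\gamma$ in $\cF(F)$. For large $n$, the path $\pi F^n\gamma$ lies in $\cF(p)$ and joins $p^{i+n}a$ to $p^{j+n}a$. So the component of $a$ in $\cF(p)$ is preperiodic. This completes the proof of Theorem \ref{thm:super}. \hfill$\square$

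\end{document}
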